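\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\ind}{{\mathbf 1}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\gG}{\Gamma}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\lar}{\vartriangleleft}
\newcommand{\rar}{\vartriangleright}

\title{A short proof of the free energy expansion for the random field Ising chain with centered disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

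\maketitle

\begin{abstract}
For the Ising chain with coupling $J$ in a centered IID field of finite variance $\vartheta^2$, Collin \cite{C25b} proved that the free energy is equivalent to $\vartheta^2/(2J)$ as $J\to\infty$, and that it exceeds the maximal energy density by $\vartheta^2\widetilde\kappa/(2J)^2+o(J^{-2})$, with an explicit constant $\widetilde\kappa$. We give a short proof under the same assumption. It rests on an exact formula for this excess, obtained by computing one expectation in two ways, and it requires no analysis of spin configurations. We also recover Collin's expansion of the maximal energy density, with fewer moments and a smaller remainder.
\\[.3cm]\textbf{AMS subject classifications (2010 MSC):} 60K37, 82B44, 60G50, 37H15.
\\[.3cm]\textbf{Keywords:} random field Ising chain, Lyapunov exponent, conditioned random walk
\end{abstract}

\section{Introduction}

\subsection{Overview}

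Throughout the paper, $(h_n)_{n\in\Z}$ is an i.i.d.\ sequence whose law $\mu$ satisfies
\begin{equation}\label{eq:assump}
\int_\R x\,\mu(\mathrm dx)=0\,,\qquad \vartheta^2:=\int_\R x^2\mu(\mathrm dx)\in(0,\infty)\,.
\end{equation}
We are interested in the Ising chain with external field $h$ and large coupling $J$, and more precisely in its free energy $\calF(J)$ and its maximal energy density $\calM(J)$. Our aim is a simple proof of the results of \cite{C25b}, the central one being that, under \eqref{eq:assump} alone,
\[
\calF(J)\sim\calM(J)\sim\frac{\vartheta^2}{2J}\qquad\text{and}\qquad
\calF(J)-\calM(J)\sim\frac{\vartheta^2\widetilde\kappa}{(2J)^2}\,.
\]

Here is the idea. Each of $\calF(J)$ and $\calM(J)$ is an average with respect to a stationary Markov chain on $[-2J,2J]$. Let $X$ and $\bar X$ be independent, with the two stationary laws, and smooth these laws with the kernel $k(x)=\E(x+2h_1)_+-x_+$. The function $c\mapsto\E\,k(\bar X-c)$ turns out to be \emph{exactly} equal to $\calM(J)$ on $[-2J,2J]$, and $c\mapsto\E\,k(X-c)$ is close to $\calF(J)$ except near the endpoints. Integrating over $c$ gives the first order. Computing $\E\,k(X+\bar X)$ in two ways expresses the second order through the laws of $X$ and $\bar X$ near the endpoints, where only their leading behaviour is needed.

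\subsection{Definitions and classical facts}

For $N\ge1$, $\sigma\in\{\pm1\}^N$ and boundary conditions $\sigma_0=g$, $\sigma_{N+1}=d$ in $\{\pm1\}$, set
\[
\mathcal H^{gd}_N(\sigma)=-2J\sum_{n=0}^N\ind_{\sigma_n\ne\sigma_{n+1}}+\sum_{n=1}^Nh_n\sigma_n\,,
\]
and let $\mathcal Z_N^{gd}=\sum_\sigma \exp\mathcal H_N^{gd}(\sigma)$ and $M_N^{gd}=\max_\sigma\mathcal H_N^{gd}(\sigma)$. By the subadditive ergodic theorem, the limits
\[
\calF(J)=\lim_{N\to\infty}\frac1N\log\mathcal Z_N^{gd}\,,\qquad \calM(J)=\lim_{N\to\infty}\frac1NM_N^{gd}
\]
exist almost surely and in $\mathbb L^1$. They are deterministic and do not depend on $(g,d)$. The first one is also the Lyapunov exponent of the transfer matrices.

We write
\[
\gG=2J\,,\qquad z_n=2h_n\,,
\]
and $z$ denotes a copy of $z_1$, independent of everything else. Let $(S_n)_{n\in\Z}$ be the walk with $S_0=0$ and $S_n-S_{n-1}=h_n$, and let $T=2S$. Denote by $H_\lar$ the first positive value of $(S_n)_{n\ge1}$, and by $-H_\rar$ its first negative value. For $x\ge0$ define
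\begin{align*}
V_\pm(x)&=\E|T_{\tau_\pm}|\,,&\tau_\pm&=\inf\{n\ge1:x\pm T_n<0\}\,,\\
V_*(x)&=\E|T_{\tau_*}|\,,&\tau_*&=\inf\{n\ge1:x-T_n\le0\}\,,
\end{align*}
and put $V_\pm(x)=0$ for $x<0$.

\begin{fact}\label{fact:V}
Assume \eqref{eq:assump}. On $[0,\infty)$ the functions $V_+,V_-,V_*$ are finite, positive and nondecreasing, and they are equivalent to $x$ as $x\to\infty$. The renewal functions of $2H_\rar$ and $2H_\lar$ are $V_+/\E[2H_\rar]$ and $V_-/\E[2H_\lar]$. For $x\ge0$,
\begin{equation}\label{eq:harm}
V_\pm(x)=\E\,V_\pm(x\pm z)\,,\qquad V_*(x)=\E[V_*(x-z);\,z<x]\,,
\end{equation}
and moreover
\begin{equation}\label{eq:WH}
V_+(0)V_*(0)=\tfrac12\E z^2=2\vartheta^2\,.
\end{equation}
\end{fact}

This is textbook fluctuation theory. The finiteness of the mean ladder heights and \eqref{eq:WH} come from the Wiener--Hopf factorization \cite[Sections XVIII.3--5]{Feller}. The rest follows from Wald's identity for the ladder heights, the elementary renewal theorem and the Markov property at time $1$.

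The walk conditioned to be nonnegative, $Z=(Z_n)_{n\in\Z}$, is defined as in \cite{C25b} by Doob transforms \cite{BD94}. We have $Z_0=0$, the two halves are independent, and for bounded measurable $\Phi$
\begin{equation}\label{eq:defZ}
\begin{aligned}
\E\,\Phi\big((2Z_j)_{1\le j\le n}\big)&=\E\Big[\Phi\big((T_j)_{1\le j\le n}\big)\frac{V_+(T_n)}{V_+(0)};\ T_1,\dots,T_n\ge0\Big],\\
\E\,\Phi\big((2Z_{-j})_{1\le j\le n}\big)&=\E\Big[\Phi\big((-T_j)_{1\le j\le n}\big)\frac{V_*(-T_n)}{V_*(0)};\ T_1,\dots,T_n<0\Big].
\end{aligned}
\end{equation}

\subsection{Theorems}

\subsubsection{The maximal energy density}

\begin{theorem}\label{th:first}
Under \eqref{eq:assump}, $\calM(J)\sim\vartheta^2/(2J)$ as $J\to\infty$.
\end{theorem}

For the next term we consider the following hypotheses:
\begin{description}
\item[(H-1)] $S_{n_0}$ has a density for some $n_0\ge1$;
\item[(H-2)] $\E|h_1|^\xi<\infty$ for some $\xi\ge3$;
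\item[(H-2$'$)] $\E\,e^{c|h_1|}<\infty$ for some $c>0$.
\end{description}

\begin{theorem}\label{th:M}
Under \eqref{eq:assump} and {\bf(H-1)}, as $J\to\infty$,
\[
\calM(J)=\frac{\vartheta^2}{2J+\widehat\kappa}+
\begin{cases}
o\big(J^{1-\lfloor\xi\rfloor}\big)&\text{if {\bf(H-2)} holds},\\
O\big(e^{-\delta J}\big)\text{ for some }\delta>0&\text{if {\bf(H-2$'$)} holds},
\end{cases}
\]
where
\[
\widehat\kappa=\frac12\left(\frac{\E[H_\lar^2]}{\E[H_\lar]}+\frac{\E[H_\rar^2]}{\E[H_\rar]}\right)\in(0,\infty)\,.
\]
\end{theorem}

\subsubsection{The free energy}

\begin{theorem}\label{th:F}
Under \eqref{eq:assump}, as $J\to\infty$,
\[
\calF(J)=\calM(J)+\frac{\vartheta^2\widetilde\kappa}{(2J)^2}+o(J^{-2})\,,\qquad
\widetilde\kappa=\E\Big[\log\sum_{n\in\Z}e^{-2Z_n}\Big]\in(0,\infty)\,.
\]
\end{theorem}

\subsection{Consequences and relation to earlier work}

The following is immediate from the three theorems.

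\begin{corollary}\label{cor}
Under \eqref{eq:assump}, $\calF(J)\sim\vartheta^2/(2J)$ as $J\to\infty$. If in addition {\bf(H-1)} holds and $\E|h_1|^3<\infty$, then
\[
\calF(J)=\frac{\vartheta^2}{2J+\widehat\kappa-\widetilde\kappa}+o(J^{-2})\,.
\]
\end{corollary}

Extending \cite{GG22}, Collin, Giacomin, Greenblatt and Hu \cite{CGGH25} proved under {\bf(H-1)} that $\calF(J)=\vartheta^2/(2J+\kappa)+R(J)$ for some constant $\kappa$. There $R(J)=O(J^{4-\xi})$ under {\bf(H-2)} with $\xi>5$, and $R(J)$ is exponentially small under {\bf(H-2$'$)}. By Corollary~\ref{cor}, their expansion holds with $\kappa=\widehat\kappa-\widetilde\kappa$, and with no other value when $R(J)=o(J^{-2})$. The first order of $\calF(J)$ was obtained in \cite{C25} with a moment of order larger than $(3+\sqrt5)/2$, and in \cite{DSS} for more general matrices with bounded disorder.

Theorems~\ref{th:first} and~\ref{th:F}, the two constants and the identification of $\kappa$ are due to Collin \cite{C25b}. So is Theorem~\ref{th:M}, with $\xi>5$ and the larger remainder $O(J^{4-\xi})$ in the polynomial case. In \cite{C25b}, Theorems~\ref{th:first} and~\ref{th:F} are proved by decomposing the walk at its $\gG$-extrema. That proof uses the Brownian limit of the decomposition, uniform estimates on the walk around an extremum, and separate lower and upper bounds on the partition function, the latter by a three-step surgery on configurations. Theorem~\ref{th:M} is proved there by another method, based on an approximate invariant measure and a contraction estimate. None of these steps is needed below. Our only inputs on random walks are Fact~\ref{fact:V} and, for Theorem~\ref{th:M} alone, the duality lemma and the classical remainder in the renewal theorem.

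Several of our tools are borrowed. The chain $X$ and formula \eqref{eq:furst} belong to Furstenberg's theory, and their zero temperature version is in \cite{C25b}. Observing the chain from an edge goes back to Derrida and Hilhorst \cite{DH83} and is central in \cite{GG22,CGGH25}. The quantity $\calM(J)$ is the loss rate of a walk with two reflecting barriers, whose asymptotics for centered L\'evy processes are studied in \cite{AA11}. The kernel $k$ is that of the discrete Tanaka formula, and \eqref{eq:kingman} is a form of Kingman's second moment identity for queues \cite{K62}. Reading a stationary distribution function as a harmonic function, as in Lemma~\ref{lem:edge}, is Siegmund duality \cite{Sie76}. Finally, the measure $\Lambda$ of Section~\ref{sec:Lambda} is an instance of Mitro's construction \cite{M79}, and anchoring it at the minimum parallels the description of random interlacements in \cite{DD15}. The ingredient that we believe to be new is the comparison of the two temperatures in Proposition~\ref{prop:exact}.

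\subsection{Structure of the paper}

Section~\ref{sec:chains} introduces the two chains and proves Theorem~\ref{th:first}, together with the first order of $\calF(J)$. Theorem~\ref{th:F} is proved in Section~\ref{sec:F} and Theorem~\ref{th:M} in Section~\ref{sec:M}. These last two sections are independent of each other. The letter $C$ denotes constants that depend only on $\mu$.

\section{The two stationary chains}\label{sec:chains}

\subsection{Integral formulas for $\calF(J)$ and $\calM(J)$}

We treat two cases at once:
\[
\begin{array}{llll}
\text{soft case:}&\varphi(x)=\log(1+e^x)\,,&L_n^\pm=\log\mathcal Z_n^{+\pm}\,,&\calE=\calF(J)\,;\\[2pt]
\text{hard case:}&\varphi(x)=x_+\,,&L_n^\pm=M_n^{+\pm}\,,&\calE=\calM(J)\,.
\end{array}
\]
Put $L_0^+=0$, $L_0^-=-\gG$, $X_n=L_n^+-L_n^-$ and $W_n=X_{n-1}+z_n$. Splitting according to $\sigma_n$ gives
\begin{equation}\label{eq:rec}
L_n^\pm=L_{n-1}^\pm\pm h_n+\varphi(\mp W_n-\gG)\,,
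\end{equation}
so that $X_n=f(W_n)$ with
\[
f(w)=w+\varphi(-w-\gG)-\varphi(w-\gG)\,.
\]
In the soft case $f$ is an increasing bijection from $\R$ to $(-\gG,\gG)$, and in the hard case it is the projection on $[-\gG,\gG]$. In both cases $f$ is odd and $f(w)$ lies between $0$ and $w$.

Being a Feller chain on $[-\gG,\gG]$, $(X_n)$ has an invariant law. Let $X$ have such a law, independently of $h$, and set $W=X+z$. Thus $f(W)$ is distributed as $X$. Replacing $L_0^+$ by $X-\gG$ makes the chain stationary, and it changes each $L_n^\pm$ by at most $2\gG$, since it only modifies a boundary weight. Taking expectations in \eqref{eq:rec} therefore gives, for both signs,
\begin{equation}\label{eq:furst}
\calE=\E\,\varphi(\pm W-\gG)\,.
\end{equation}

Now define
\[
k(x)=\E(x+z)_+-x_+\,,\qquad u(c)=\E\,k(X-c)\,,\qquad\lambda=u(0)\,.
\]
The function $x\mapsto(x+z)_+-x_+-z\ind_{x>0}$ is nonnegative and has integral $z^2/2$. Hence $k\ge0$ and
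\begin{equation}\label{eq:mass}
\int_\R u=\int_\R k=2\vartheta^2\,.
\end{equation}
Since $\E W=\E X$, we have for $c\ge0$
\begin{equation}\label{eq:u}
u(\pm c)=\E(\pm W-c)_+-\E(\pm X-c)_+=\int_c^\infty p_\pm(s)\dd s\,,
\end{equation}
where, by stationarity, for $s>0$,
\[
p_\pm(s):=\p[\pm W\ge s]-\p[\pm X\ge s]=\p[f(\pm W)<s\le\pm W]\ge0\,.
\]
In particular $\lambda=\max u>0$. Also $\lambda=\E(W-f(W))_+$, and this equals $\E\,\varphi(W-\gG)-\E\,\varphi(-|W|-\gG)$. In the hard case, moreover, $p_\pm$ vanishes on $(0,\gG]$. With \eqref{eq:furst} we obtain
\begin{align}
&0\le\calF(J)-\lambda\le e^{-\gG}&&\text{in the soft case},\label{eq:soft}\\
&u=\lambda=\calM(J)\ \text{ on }[-\gG,\gG]&&\text{in the hard case}.\label{eq:hard}
\end{align}

\subsection{The stationary laws for large $\gG$ and proof of Theorem \ref{th:first}}

We describe the law of $X$, seen from the two edges, by the functions
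\[
G_\pm(t)=\frac{2\vartheta^2}{\lambda}\,\p[\pm X\ge\gG-t]\,,\qquad t\in\R\,.
\]
They depend on $\gG$ and vanish for $t<0$.

\begin{lemma}\label{lem:apriori}
There is a function $r$, depending only on $\mu$ and satisfying $r(t)=o(t)$ as $t\to\infty$, such that in both cases:
\begin{enumerate}
\item[(a)] $\p[X\in I]+\p[W\in I]\le C\lambda(1+|I|)$ for every interval $I$, and in particular $G_\pm(t)\le C(1+|t|)$;
\item[(b)] $0\le\lambda-u(c)\le C\lambda\,e^{|c|-\gG}$ for every $c\in\R$;
\item[(c)] $|G_\pm(t)-t|\le r(t)$ for $0\le t\le2\gG$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $k$ is continuous and $k(0)>0$, so $k\ge\varepsilon$ on $[-\varepsilon,\varepsilon]$ for some $\varepsilon>0$. Then $\varepsilon\,\p[|X-c|\le\varepsilon]\le u(c)\le\lambda$ for every $c$. This gives the bound for $X$, and conditioning on $z$ gives it for $W$.

(b) By symmetry, and since $u\ge0$, it suffices to consider $0\le c\le\gG-1$. We have $w-f(w)\le e^{w-\gG}$ for all $w$, and in particular $f(c+1)\ge c$. Therefore
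\[
\lambda-u(c)=\int_0^c\p[f(W)<s\le W]\dd s\le\E\big[e^{W-\gG};\,W<c+1\big]\le C\lambda\,e^{c-\gG}\,,
\]
where the last step uses (a) on unit intervals.

(c) By symmetry we consider $G_+$. With $I=[\gG-t,\gG]$, Fubini's theorem gives
\[
\int_Iu(c)\dd c=\int_\R k(x)\,\p[X\in I+x]\dd x\,.
\]
By (b), the left-hand side is within $C\lambda$ of $\lambda t$. The sets $I$ and $I+x$ differ by two intervals of length $|x|\wedge t$. So, by (a) and \eqref{eq:mass}, the right-hand side is within $C\lambda\int k(x)(1+|x|\wedge t)\dd x$ of $2\vartheta^2\p[X\in I]=\lambda G_+(t)$. We can thus take $r(t)=C\int k(x)(1+|x|\wedge t)\dd x$, which is $o(t)$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:first}]
Since $G_+(2\gG)=2\vartheta^2/\lambda$, part (c) yields $\lambda\sim\vartheta^2/\gG$ in both cases. By \eqref{eq:soft} and \eqref{eq:hard}, both $\calF(J)$ and $\calM(J)$ are equivalent to $\vartheta^2/\gG$.
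\end{proof}

\section{Proof of Theorem \ref{th:F}}\label{sec:F}

In this section $X,u,\lambda,p_\pm,G_\pm$ refer to the soft case, and $\bar X,\bar u,\bar G_\pm$ to the hard case.

\subsection{An exact formula}

\begin{proposition}\label{prop:exact}
For every $J>0$,
\[
\lambda-\calM(J)=\frac{\lambda\,\calM(J)}{4\vartheta^4}\,(B_++B_-)\,,\quad
B_\pm:=\int_0^\gG\bar G_\mp(t)\big(\E\,G_\pm(t\pm z)-G_\pm(t)\big)\dd t\,.
\]
\end{proposition}

\begin{proof}
Take $X$ and $\bar X$ independent. Since $|X|\le\gG$, \eqref{eq:hard} gives
\[
\calM(J)=\E\,\bar u(-X)=\E\,k(X+\bar X)=\E\,u(-\bar X)\,.
\]
Hence, by \eqref{eq:u},
\[
\lambda-\calM(J)=\E\big[u(0)-u(-\bar X)\big]=\sum_\pm\int_0^\gG\p[\mp\bar X\ge s]\,p_\pm(s)\dd s\,.
\]
It remains to put $s=\gG-t$ and to observe that $\p[\mp\bar X\ge s]=\frac{\calM(J)}{2\vartheta^2}\bar G_\mp(t)$ and
\begin{equation}\label{eq:pG}
p_\pm(\gG-t)=\frac{\lambda}{2\vartheta^2}\big(\E\,G_\pm(t\pm z)-G_\pm(t)\big)\,.
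\end{equation}
\end{proof}

The prefactor in Proposition~\ref{prop:exact} is equivalent to $1/(4\gG^2)$. In view of \eqref{eq:soft}, Theorem~\ref{th:F} is reduced to showing that $\widetilde\kappa\in(0,\infty)$ and
\begin{equation}\label{eq:goal}
\lim_{\gG\to\infty}B_\pm=2\vartheta^2\widetilde\kappa\,.
\end{equation}
We first write $2\vartheta^2\widetilde\kappa$ as an integral over $t$, and then check that the integrand of $B_\pm$ converges to the right function.

\subsection{Integral formula for $\widetilde\kappa$}\label{sec:Lambda}

For $t\ge0$, let $\bP_t$ be the law of a sequence $(Y_n)_{n\in\Z}$ with $Y_0=t$ and independent halves, where $(Y_{\pm n})_{n\ge0}$ is the walk $(t\pm T_n)_{n\ge0}$ conditioned to stay nonnegative. This means that its law up to time $n$ is that of the free walk, weighted by
\[
\frac{V_\pm(t\pm T_n)}{V_\pm(t)}\,\ind_{\{t\pm T_j\ge0\text{ for }1\le j\le n\}}\,.
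\]
The sequence $1/V_\pm(Y_{\pm n})$ is a positive supermartingale. Its mean tends to $0$ because $T$ oscillates. Hence $Y_n\to\infty$ almost surely as $|n|\to\infty$, and the same argument applies to $Z$. Set
\[
A_n^\pm=\sum_{j\ge n}e^{-Y_{\pm j}}\,.
\]

\begin{lemma}\label{lem:kappa}
We have $\widetilde\kappa\in(0,\infty)$. For both signs, $\bP_t[A_0^\pm=1]=0$ for almost every $t\ge0$, and
\[
\int_0^\infty V_+(t)V_-(t)\,\bP_t\big[A_1^\pm<1\le A_0^\pm\big]\dd t=2\vartheta^2\widetilde\kappa\,.
\]
\end{lemma}

\begin{proof}
Consider the $\sigma$-finite measure $\Lambda=\int_0^\infty V_+(t)V_-(t)\,\bP_t\dd t$. For $a\le0\le b$, the distribution of $(Y_j)_{a\le j\le b}$ under $\Lambda$ is that of $(t+T_j)_{a\le j\le b}$ under
\[
V_-(t+T_a)\,V_+(t+T_b)\,\ind_{\{t+T_j\ge0\text{ for }a\le j\le b\}}\dd t\dd\p\,,\qquad t\in\R\,.
\]
Taking $t+T_a$ as the new variable shows that it depends only on $b-a$. Thus $\Lambda$ is shift invariant.

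Let $N\in\Z$ be the first time at which $Y$ attains its minimum. For $n\ge m$ and bounded measurable $\Phi$, \eqref{eq:defZ} gives
\begin{multline*}
V_+(t)\,\bE_t\big[\Phi(Y_1,\dots,Y_m);\ Y_1,\dots,Y_n\ge t\big]\\
=V_+(0)\,\E\Big[\Phi(t+2Z_1,\dots,t+2Z_m)\,\frac{V_+(t+2Z_n)}{V_+(2Z_n)}\Big].
\end{multline*}
The same identity holds for the left half on the event $\{Y_{-1},\dots,Y_{-n}>t\}$, with the factors $V_-(t)$ and $V_*(0)$ and the ratio $V_-(t+2Z_{-n})/V_*(2Z_{-n})$. By Fact~\ref{fact:V}, for fixed $t$ both ratios are bounded and tend to $1$ as $n\to\infty$. Multiplying the two limits and using \eqref{eq:WH}, we find that the restriction of $V_+(t)V_-(t)\bP_t$ to $\{N=0\}$ is $2\vartheta^2$ times the law of $t+2Z$. Summing over the values of $N$ and using shift invariance, we get for every measurable $\Phi\ge0$
\begin{equation}\label{eq:palm}
\int\Phi\dd\Lambda=2\vartheta^2\int_0^\infty\E\Big[\sum_{m\in\Z}\Phi\big((t+2Z_{m+n})_{n\in\Z}\big)\Big]\dd t\,.
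\end{equation}

Let $\Sigma=\sum_{n\in\Z}e^{-2Z_n}$, and note that $\Sigma>1$. We apply \eqref{eq:palm} three times.
\begin{itemize}
\item With $\Phi=e^{-Y_0}$ we get $2\vartheta^2\,\E\Sigma=\int_0^\infty V_+(t)V_-(t)e^{-t}\dd t<\infty$. So $\Sigma$ is finite almost surely and $\widetilde\kappa=\E\log\Sigma\in(0,\infty)$.
\item With $\Phi=\ind_{\{A_0^\pm=1\}}$ we get $0$, because for given $Z$ and $m$ at most one value of $t$ contributes.
\item With $\Phi=\ind_{\{A_1^\pm<1\le A_0^\pm\}}$, the sum over $m$ equals $\ind_{\{e^{-t}\Sigma>1\}}$. Indeed, the one-sided tails of the series $\sum_ne^{-t-2Z_n}$ vary strictly monotonically between $0$ and $e^{-t}\Sigma$, so they cross the level $1$ once if $e^{-t}\Sigma>1$, and never otherwise. The right-hand side of \eqref{eq:palm} is then $2\vartheta^2\,\E\log\Sigma$.\qedhere
\end{itemize}
\end{proof}

\subsection{The limit at the edges}

\begin{lemma}\label{lem:edge}
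For almost every $t\ge0$, as $\gG\to\infty$,
\[
\bar G_\pm(t)\to V_\pm(t)\qquad\text{and}\qquad G_\pm(t)\to V_\pm(t)\,\bP_t[A_0^\pm<1]\,.
\]
\end{lemma}

\begin{proof}
The two signs are treated in the same way, and we take $+$. Let $g$ be a nondecreasing right-continuous function which is, at its continuity points, the limit of $\bar G_+$ or of $G_+$ along some sequence $\gG\to\infty$. By Lemma~\ref{lem:apriori}(a) and Helly's theorem, it is enough to identify $g$ almost everywhere. We know that $g=0$ on $(-\infty,0)$, and we put $g(-\infty)=0$. By Lemma~\ref{lem:apriori}(a) and (c), the ratio $g/V_+$ is bounded on $[0,\infty)$ and tends to $1$ at infinity.

For $0<t<2\gG$, solving the inequality $f(W)\ge\gG-t$ turns stationarity into
\[
\bar G_+(t)=\E\,\bar G_+(t+z)\,,\qquad G_+(t)=\E\,G_+\Big(\log\frac{e^t-1}{1-e^{t-2\gG}}+z\Big)\,.
\]
By dominated convergence we obtain, respectively,
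\begin{equation}\label{eq:fixed}
g(t)=\E\,g(t+z)\,,\qquad g(t)=\E\,g\big(\log(e^t-1)+z\big)\,.
\end{equation}
This holds at first for all $t>0$ outside a countable set, since the arguments of $g$ are then almost surely continuity points. It extends to all $t\ge0$ by right-continuity.

In the hard case, $n$ iterations of \eqref{eq:fixed} give
\[
g(t)=\E\big[g(t+T_n);\ t+T_j\ge0\text{ for }1\le j\le n\big]=V_+(t)\,\bE_t\Big[\frac{g(Y_n)}{V_+(Y_n)}\Big]\,,
\]
which tends to $V_+(t)$ because $Y_n\to\infty$.

In the soft case they give $g(t)=\E\,g(t_n)$, where $t_0=t$ and $e^{t_{j+1}}=(e^{t_j}-1)_+\,e^{z_{j+1}}$, that is,
\[
e^{t_n}=e^{t+T_n}\Big(1-\sum_{j=0}^{n-1}e^{-t-T_j}\Big)_+\,.
\]
If $g(t_n)\neq0$, then $t+T_j\ge0$ for $0\le j\le n$. Therefore
\[
g(t)=V_+(t)\,\bE_t\left[\frac{g\big(Y_n+\log\big[(1-\sum_{j=0}^{n-1}e^{-Y_j})_+\big]\big)}{V_+(Y_n)}\right].
\]
The ratio is bounded by $\sup g/V_+$. As $n\to\infty$, it tends to $1$ on $\{A_0^+<1\}$ and to $0$ on $\{A_0^+>1\}$. By Lemma~\ref{lem:kappa}, the remaining event is negligible for almost every $t$.
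\end{proof}

\subsection{Conclusion}

By Fubini's theorem, for almost every $t\ge0$ the point $t\pm z$ almost surely avoids the exceptional set of Lemma~\ref{lem:edge}. Dominated convergence and the Markov property of $Y$ then give
\[
\E\,G_\pm(t\pm z)\to\E\big[V_\pm(t\pm z)\,\bP_{t\pm z}[A_0^\pm<1];\ t\pm z\ge0\big]=V_\pm(t)\,\bP_t[A_1^\pm<1]\,.
\]
So the integrand of $B_\pm$ converges almost everywhere to
\[
V_+(t)V_-(t)\,\bP_t\big[A_1^\pm<1\le A_0^\pm\big]\,.
\]
By Lemma~\ref{lem:apriori}(a), this integrand is bounded on compact sets, uniformly in $\gG$. It is nonnegative by \eqref{eq:pG}. For an integer $0\le n\le\gG$, by \eqref{eq:pG}, \eqref{eq:u} and Lemma~\ref{lem:apriori}(a) and (b), its integral over $[n,n+1]\cap[0,\gG]$ is at most
\[
C(1+n)\,\frac{\lambda-u(\pm(\gG-n))}{\lambda}\le C(1+n)e^{-n}\,.
\]
We may therefore pass to the limit in $B_\pm$, and Lemma~\ref{lem:kappa} yields \eqref{eq:goal}. This proves Theorem~\ref{th:F}.\qed

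\section{Proof of Theorem \ref{th:M}}\label{sec:M}

In this section only the hard case is considered, and we write $\calM=\calM(J)$.

\subsection{Three identities for the overshoots}

Let $b_\pm=(\pm W-\gG)_+$, so that $\E b_\pm=\calM$ by \eqref{eq:furst}. By \eqref{eq:u}, $u(\pm(\gG+s))=\E(b_\pm-s)_+$ for $s\ge0$. Together with \eqref{eq:hard}, this turns \eqref{eq:mass} into
\begin{equation}\label{eq:kingman}
2\vartheta^2=2\gG\calM+\tfrac12\E b_+^2+\tfrac12\E b_-^2\,.
\end{equation}
We claim that, for both signs,
\begin{equation}\label{eq:Vid}
2\vartheta^2=\E\int_0^{b_\pm}V_\pm(2\gG+s)\dd s\,.
\end{equation}
Let $Q_\pm(x)=\int_{-\infty}^xV_\pm$, which grows quadratically. Integrating \eqref{eq:harm} shows that $\E\,Q_\pm(x\pm z)-Q_\pm(x)$ is equal to a finite constant $q_\pm$ for all $x\ge0$. Take $x=\gG\pm X$ and use stationarity:
\[
q_\pm=\E\big[Q_\pm(\gG\pm W)-Q_\pm(\gG\pm f(W))\big]=\E\int_0^{b_\pm}V_\pm(2\gG+s)\dd s\,.
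\]
Since $q_\pm$ does not depend on $\gG$, we can compute it by letting $\gG\to\infty$. As $V_\pm(x)\sim x$, the right-hand side is equivalent to $2\gG\calM+\frac12\E b_\pm^2$. By \eqref{eq:kingman} this lies between $2\gG\calM$ and $2\vartheta^2$, so it tends to $2\vartheta^2$ by Theorem~\ref{th:first}. This proves \eqref{eq:Vid}.

Let $c_+=\E[H_\rar^2]/\E[H_\rar]$ and $c_-=\E[H_\lar^2]/\E[H_\lar]$, whose finiteness is checked below. Then $c_++c_-=2\widehat\kappa$. Set
\[
\rho(\gG)=\sum_\pm\ \sup_{x\ge2\gG}|V_\pm(x)-x-c_\pm|\,.
\]
Add the two identities \eqref{eq:Vid} and subtract \eqref{eq:kingman}. The second moments of $b_\pm$ cancel, and what remains is $|2\vartheta^2-2(\gG+\widehat\kappa)\calM|\le\calM\rho(\gG)$. Since $\calM\le\vartheta^2/\gG$ by \eqref{eq:kingman},
\begin{equation}\label{eq:Mrho}
\Big|\calM-\frac{\vartheta^2}{\gG+\widehat\kappa}\Big|\le\frac{\vartheta^2\rho(\gG)}{2\gG^2}\,.
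\end{equation}

\subsection{Renewal estimate and conclusion}

To bound $\rho$ we use the following result of Stone \cite{S65a,S65b}; see also \cite{Car83}.

\begin{fact}\label{fact:stone}
Let $H$ be a positive random variable with $\limsup_{|s|\to\infty}|\E e^{isH}|<1$. Let $U(x)=\sum_{n\ge0}\p[H_1+\dots+H_n\le x]$, where the $H_i$ are independent copies of $H$. As $x\to\infty$, the difference
\[
\E[H]\,U(x)-x-\frac{\E[H^2]}{2\E[H]}
\]
is $o(x^{2-p})$ if $\E H^p<\infty$ for an integer $p\ge2$. It is $O(e^{-\delta x})$ for some $\delta>0$ if $H$ has an exponential moment.
\end{fact}

We check the hypotheses for $H_\rar$; the case of $H_\lar$ is symmetric. The $n_0$-th strict descending ladder point is $S_n$ for some random $n\ge n_0$, and under {\bf(H-1)} all these $S_n$ have densities. So the sum of $n_0$ independent copies of $H_\rar$ has a density, and the Riemann--Lebesgue lemma gives the condition on the characteristic function.

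Next, by the duality lemma \cite[Section XII.2]{Feller}, the measure $\nu=\sum_{n\ge0}\p[S_n\in\cdot\,;\ S_1,\dots,S_n\ge0]$ is the renewal measure of the weak ascending ladder heights. Thus $\nu([0,y])\le C(1+y)$ and, for $x\ge0$,
\[
\p[H_\rar>x]=\int\p[h_1<-x-y]\,\nu(\mathrm dy)\le C\,\E\big[1+|h_1|;\ |h_1|>x\big]\,.
\]
Hence $H_\rar$ has a moment of order $p=\lfloor\xi\rfloor-1\ge2$ under {\bf(H-2)}, and an exponential moment under {\bf(H-2$'$)}.

We apply Fact~\ref{fact:stone} to $2H_\rar$ and $2H_\lar$. By Fact~\ref{fact:V}, the differences in question are $V_\pm(x)-x-c_\pm$. So $\rho(\gG)=o(\gG^{3-\lfloor\xi\rfloor})$ under {\bf(H-2)}, and $\rho(\gG)=O(e^{-\delta\gG})$ under {\bf(H-2$'$)}. Theorem~\ref{th:M} follows from \eqref{eq:Mrho}.\qed

\end{document}
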